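# A short proof of the sharp Willmore inequality for flat $n$-tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni, Wang and Xie proved that a flat $n$-torus in Euclidean space has Willmore energy at least $(4n\pi^2)^{n/2}$, with equality only for the Clifford torus. We give a one-page proof in every dimension and codimension, including the equality case. In coordinates adapted to the successive minima of the dual lattice, the required estimate holds for each Fourier mode separately and is immediate. We also give a short proof of their companion result, that Chen's conjecture fails for non-flat tori when $n\ge3$.

## 1. Introduction

All immersions are smooth and $n\ge2$. Let $f:M^n\to\mathbb R^N$ be an immersion of a closed manifold, with second fundamental form $B$ and mean curvature vector $H=\frac1n\operatorname{tr}B$. Its Willmore energy is

$$
\mathcal W(f)=\Big(\frac n{n-1}\Big)^{n/2}\int_M\big(|B|^2-n|H|^2\big)^{n/2}\,dV .
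$$

It is classical that $\mathcal W$ is invariant under Möbius transformations of $\mathbb R^N$ [C1]. The *Clifford torus* is the product of $n$ circles of radius $1/\sqrt n$ in $\mathbb R^{2n}$. The following is the main theorem of Ni, Wang and Xie [NWX, Theorem 3.1].

**Theorem 1.** *Let $T=\mathbb R^n/\Lambda$ be a flat torus. Let $f:T\to\mathbb R^N$ be an immersion that becomes isometric after composition with some Möbius transformation. Then*

$$
\mathcal W(f)\ge(4n\pi^2)^{n/2},
$$

*with equality if and only if $f$ is Möbius congruent to the Clifford torus.*

For isometric $f$ one has $\mathcal W(f)=n^n\int|H|^n\,dV$. So Theorem 1 proves the flat case of Chen's conjecture [C3, Conjecture 5.5], which asserts that $\int|H|^n\,dV\ge(4\pi^2/n)^{n/2}$ for every immersed $n$-torus.

### Previous work

For $n=2$ the inequality is due to Chen [C2]. Li and Yau [LY, Proposition 2] proved it by estimating the Fourier series of $f$ term by term, and Bryant [B] stated a finer bound depending on the lattice. For $n=2$, much deeper arguments remove the flatness assumption: see Marques and Neves [MN] in codimension one, and the recent preprint of Ni and Wang [NW] in all codimensions.

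For general $n$, the only proof I know of is that of [NWX]. The authors extend the termwise estimate to $n\le5$ using Korkine–Zolotarev reduction of $\Lambda$, and show that this extension fails for $n\ge6$ [NWX, Proposition 4.3 and Remark 4.6]. To reach all dimensions they use a global argument instead:

- They form two matrices from the Fourier coefficients and truncate them to finite sets of frequencies.
- They compare the Cauchy–Binet expansions of the two determinants and pass to the limit.
- For equality, they use a second limiting argument and a homogeneity criterion for minimal flat tori from [LWX].

### What is new

The new ingredient is the termwise inequality (1) below. It holds for every lattice in every dimension, and it follows directly from the choice of coordinates. It replaces the matrices, the Cauchy–Binet formula and both limiting arguments, and it needs no reduced bases or case analysis. The equality case is then read off directly, without [LWX] or any theory of minimal immersions.

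The same proof gives a stronger bound depending on the lattice, in all dimensions (Corollary 2). Section 3, which is not needed for Theorem 1, treats the counterexample to Chen's conjecture.

The termwise strategy is that of Li and Yau. The coordinates are those used in the classical proof of Minkowski's second theorem for the Euclidean ball; see [Ca, Chapter VIII]. That theorem itself is not needed. The inequalities of Hölder, AM–GM and Hadamard, which finish the proof, are also used in [NWX].

## 2. Proof of Theorem 1

By Möbius invariance we may assume that $f$ is isometric. Then $\Delta f=nH$, and the Gauss equation for a flat metric gives $|B|^2=n^2|H|^2$. Hence

$$
\mathcal W(f)=\int_T|\Delta f|^n\,dx .
$$

Let $V$ be the volume of $T$, and write $\langle h\rangle=V^{-1}\int_Th\,dx$. Expand

$$
f(x)=\sum_{\xi\in\Gamma}f_\xi\,e^{i\xi\cdot x},
\qquad
\Gamma=\{\xi\in\mathbb R^n:\ \xi\cdot\Lambda\subset2\pi\mathbb Z\}.
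$$

The lattice $\Gamma$ has covolume $(2\pi)^n/V$.

**Coordinates.** For $k=1,\dots,n$, let $\eta_k$ be a shortest vector of $\Gamma$ outside the real span of $\eta_1,\dots,\eta_{k-1}$. The numbers $\lambda_k=|\eta_k|$ are the *successive minima* of $\Gamma$. Use the orthonormal coordinates obtained by applying Gram–Schmidt to $\eta_1,\dots,\eta_n$.

If $\xi\in\Gamma$ has $k$-th coordinate $\xi_k\ne0$, then $\xi$ lies outside the span of $\eta_1,\dots,\eta_{k-1}$, and so $|\xi|\ge\lambda_k$. Therefore

$$
|\xi|^4=\sum_{k=1}^n|\xi|^2\xi_k^2\ \ge\ \sum_{k=1}^n\lambda_k^2\,\xi_k^2
\qquad\text{for all }\xi\in\Gamma. \tag{1}
$$

**The inequality.** By Parseval's identity, (1), and $|\partial_kf|=1$,

$$
\big\langle|\Delta f|^2\big\rangle
=\sum_\xi|\xi|^4|f_\xi|^2
\ \ge\ \sum_k\lambda_k^2\sum_\xi\xi_k^2|f_\xi|^2
=\sum_k\lambda_k^2\big\langle|\partial_kf|^2\big\rangle
=\sum_k\lambda_k^2 . \tag{2}
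$$

Let $m\ge1$ be the index in $\Gamma$ of the sublattice generated by $\eta_1,\dots,\eta_n$. The AM–GM inequality and Hadamard's inequality give

$$
\Big(\frac1n\sum_k\lambda_k^2\Big)^{n/2}
\ge\lambda_1\cdots\lambda_n
\ge|\det(\eta_1,\dots,\eta_n)|
=m\,\frac{(2\pi)^n}V
\ge\frac{(2\pi)^n}V . \tag{3}
$$

By Hölder's inequality, (2) and (3),

$$
\mathcal W(f)\ \ge\ V\big\langle|\Delta f|^2\big\rangle^{n/2}
\ \ge\ V\Big(\sum_k\lambda_k^2\Big)^{n/2}
\ \ge\ (4n\pi^2)^{n/2}. \tag{4}
$$

**Equality.** Suppose that $\mathcal W(f)=(4n\pi^2)^{n/2}$. Then equality holds throughout (2) and (3). By (3), the $\eta_k$ have equal lengths, are orthogonal, and generate $\Gamma$. After rescaling $T$ and $f$ together, we therefore have $\Gamma=\mathbb Z^n$, $\Lambda=2\pi\mathbb Z^n$ and all $\lambda_k=1$.

Equality in (2) now says that $|\xi|^4=|\xi|^2$ whenever $f_\xi\neq0$. So only the frequencies $0,\pm e_1,\dots,\pm e_n$ occur, and

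$$
f(x)=f_0+\sum_{k=1}^n(a_k\cos x_k+b_k\sin x_k),\qquad a_k,b_k\in\mathbb R^N .
$$

The unit vector $\partial_kf=-a_k\sin x_k+b_k\cos x_k$ takes the values $a_k$, $b_k$ and $(a_k+b_k)/\sqrt2$. Hence $a_k,b_k$ are orthonormal. For $j\ne k$ we have $\partial_jf\perp\partial_kf$ for all values of the independent variables $x_j,x_k$. Hence $a_j,b_j$ are orthogonal to $a_k,b_k$.

Thus $f$ is a product of $n$ unit circles in mutually orthogonal planes, which is the Clifford torus up to a similarity. Conversely, this product has $|\Delta f|^2=n$ and $V=(2\pi)^n$, so its energy is $(4n\pi^2)^{n/2}$. $\qquad\blacksquare$

The first two inequalities of (4) give the following refinement.

**Corollary 2.** *Under the hypotheses of Theorem 1,*

$$
\mathcal W(f)\ge V\,(\lambda_1^2+\dots+\lambda_n^2)^{n/2}.
$$

This bound is attained for every rectangular lattice. Indeed, a product of circles of radii $r_1\ge\dots\ge r_n$ has $\lambda_k=1/r_k$ and $|\Delta f|^2=\sum_k r_k^{-2}$. For $n\le5$, a bound of the same shape with different lattice invariants is [NWX, Theorem 4.4].

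## 3. Chen's conjecture without flatness

Ni, Wang and Xie also showed that Chen's conjecture fails for $n\ge3$. They expand $\int|H|^n\,dV$ to fourth order along Möbius deformations of the Clifford torus [NWX, Theorem 5.1 and Corollaries 5.2 and 5.3].

We use their deformation, up to similarities, and their derivative formula (6), which we rederive. They use that formula to prove monotonicity along the whole deformation when $n=4$ [NWX, Proposition 5.5]. The new step here is a symmetry argument that determines the sign of the derivative for every $n\ge3$. It avoids the fourth-order expansion and gives an explicit interval independent of $n$.

On $(\mathbb R/2\pi\mathbb Z)^n$, put

$$
f=\tfrac1{\sqrt n}(\cos\theta_1,\sin\theta_1,\dots,\cos\theta_n,\sin\theta_n),
\qquad
v=\tfrac1{\sqrt n}(1,0,\dots,1,0).
$$

**Theorem 3.** *Let $n\ge3$. The total mean curvature $\int|H|^n\,dV$ of the embedded torus*

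$$
\frac{f+\varepsilon v}{|f+\varepsilon v|^2}
$$

*equals $(4\pi^2/n)^{n/2}$ at $\varepsilon=0$ and is strictly decreasing for $0\le\varepsilon\le\frac14$.*

*Proof.* We compute in the metric $\frac1n\sum_k d\theta_k^2$ induced by $f$. The immersion $f$ has $H=-f$, $|f|=1$ and volume $(4\pi^2/n)^{n/2}$, which gives the value at $\varepsilon=0$. Set

$$
c_k=\cos\theta_k,\qquad
s=f\cdot v=\frac1n\sum_kc_k,\qquad
q=\frac1n\sum_kc_k^2,\qquad
t=\frac{2\varepsilon}{1+\varepsilon^2}.
$$

Then $s^2\le q\le1$, $\Delta s=-ns$ and $|\nabla s|^2=1-q$. On the given interval, $t$ increases strictly with $\varepsilon$ and $t\le\frac12$. Set also

$$
u=1+ts,\qquad D=1-t^2\big(s^2+|\nabla s|^2\big)=1-t^2+t^2(q-s^2).
$$

*The functional.* We use the standard formulas for an inversion. If an immersion $y$ avoids the origin, then $y/|y|^2$ has volume element $|y|^{-2n}dV$. Its mean curvature vector has length $\big||y|^2H+2y^\perp\big|$, where $\perp$ denotes the normal part.

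Take $y=f+\varepsilon v$, so that $|y|^2=(1+\varepsilon^2)u$. The vector $2y-|y|^2f$ has squared length

$$
|y|^2\big(|y|^2-4\varepsilon s\big)=(1+\varepsilon^2)^2-4\varepsilon^2s^2
$$

and tangential part $2\varepsilon\nabla s$. Its normal part therefore has squared length $(1+\varepsilon^2)^2D$. So the total mean curvature is

$$
F(t)=\int D^{n/2}u^{-n}\,dV. \tag{5}
$$

*The derivative.* Using $\Delta s=-ns$, we have

$$
\partial_t\big(D^{n/2}u^{-n}\big)
=-nD^{n/2-1}u^{-n-1}\big(su+t|\nabla s|^2\big)
=D^{n/2-1}\operatorname{div}\big(u^{-n}\nabla s\big).
$$

Since $\nabla c_j\cdot\nabla c_k=n(1-c_k^2)\delta_{jk}$, we also have

$$
\nabla D\cdot\nabla s
=\frac{2t^2}n\sum_k(c_k-s)(1-c_k^2)
=-\frac{2t^2}{n^2}\sum_{j<k}(c_j-c_k)^2(c_j+c_k).
$$

Write $K(q,s)=D^{n/2-2}u^{-n}$. Differentiating (5) and integrating by parts gives

$$
F'(t)=\frac{(n-2)t^2}{n^2}\sum_{j<k}\int K(q,s)\,(c_j-c_k)^2(c_j+c_k)\,dV. \tag{6}
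$$

*The sign.* Fix $0<t\le\frac12$ and $q\in[0,1]$. On the interval $|s|\le\sqrt q$,

$$
\frac{t|s|}D\le\frac t{1-t^2}\le\frac1{1+t}\le\frac1u .
$$

Since $|n-4|<n$, it follows that

$$
\partial_s\log K=-t\Big(\frac nu+(n-4)\frac{ts}D\Big)<0 .
$$

So $K$ is strictly decreasing in $s$ on this interval.

Now shift $\theta_j$ and $\theta_k$ by $\pi$. This preserves $dV$, $q$ and $(c_j-c_k)^2$, and reverses the sign of $c_j+c_k$. It replaces $s$ by $s'=s-\frac2n(c_j+c_k)$, which also satisfies $|s'|\le\sqrt q$. The $(j,k)$ integral in (6) therefore equals

$$
\frac12\int\big(K(q,s)-K(q,s')\big)\,(c_j+c_k)\,(c_j-c_k)^2\,dV .
$$

This integrand is negative wherever $c_j\ne\pm c_k$, and zero elsewhere. Hence $F'(t)<0$ for $0<t\le\frac12$. $\qquad\blacksquare$
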